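\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\reg}{reg}

\title[On the converse of Stanley's construction]{On the converse of Stanley's construction of nonunimodal Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gorenstein algebra, unimodality, trivial extension, Perazzo form, Segre's bound}
\subjclass[2020]{Primary: 13D40. Secondary: 13E10, 13H10, 14N05}

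\begin{document}

\begin{abstract}
Stanley obtained a Gorenstein algebra with nonunimodal Hilbert function as the trivial extension of an algebra by its canonical module. We prove a converse, over any field and in every codimension and socle degree. A standard graded Artinian Gorenstein algebra has a canonical ideal of square zero, isomorphic to the canonical module of a quotient $B$, such that its $h$-vector is that of the trivial extension of $B$ plus a symmetric unimodal sequence. If an interior entry of the $h$-vector is smaller than the codimension, then the Macaulay dual generator is a Perazzo form. As applications, we show that full Perazzo algebras are determined by their $h$-vectors (over an infinite field whose characteristic does not divide the socle degree), and that Segre's regularity bound holds for homogeneous punctual schemes.
\end{abstract}

\maketitle

\section{Introduction}

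Let $K$ be a field, let $R:=K[X_1,\dots,X_n]$, and let $A=A_0\oplus\dots\oplus A_e$ be a graded Artinian quotient of $R$ with $A_e\ne0$. We call $e$ the \emph{socle degree} of $A$. The numbers $h_k:=\dim A_k$ form its \emph{$h$-vector}, and $h_1$ is its \emph{codimension}. The $h$-vector is \emph{unimodal} if it never increases after a strict decrease.

The algebra $A$ is \emph{Gorenstein} if there is an isomorphism $\varphi:A_e\to K$ such that $(a,a')\mapsto\varphi(aa')$ is a perfect pairing $A_k\times A_{e-k}\to K$ for all $k$. In this case $h_k=h_{e-k}$. Equivalently, $A=R/\Ann(F)$ for a form $F$ of degree $e$ in the dual variables, the \emph{dual generator} of $A$, and we also write $h_k(F)$ for $h_k$. Forms in the dual variables are taken in the divided power algebra, where $R$ acts by contraction. In characteristic zero they are ordinary polynomials, and $R$ acts by differentiation.

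\subsection{Stanley's construction}

Let $B$ be a standard graded algebra with $B_e=0$, and set $b_k:=\dim B_k$. We grade its canonical module as $\omega_B:=\Hom_K(B,K)(-e)$. The \emph{trivial extension} $T:=B\ltimes\omega_B$ is the algebra $B\oplus\omega_B$ in which $\omega_B$ is an ideal of square zero. It is a graded Gorenstein algebra, not always generated in degree one, and
\begin{equation}\label{trivial}
\dim T_k=b_k+b_{e-k}.
\end{equation}
Suppose that $B$ is defined by the annihilator of linearly independent forms $G_1,\dots,G_p$ of degree $e-1$ in $x_1,\dots,x_m$. Then $T$ is generated in degree one, and its dual generator is
\begin{equation}\label{pure}
F_0=\sum_{t=1}^p y_tG_t(x_1,\dots,x_m).
\end{equation}
For $B=K[X_1,\dots,X_m]/(X_1,\dots,X_m)^e$, one calls $T$ the \emph{full Perazzo algebra} of type $m$ and socle degree $e$.

In 1978, Stanley \cite[Example 4.3]{st} observed that the case $m=3$, $e=4$ has the nonunimodal $h$-vector $(1,13,12,13,1)$. In 1992, Bernstein and Iarrobino \cite{bi} found a nonunimodal trivial extension of codimension five. Further nonunimodal algebras were given by Boij and Laksov \cite{bl}, and by Boij \cite{bo}, who produced arbitrarily many valleys. Trivial extensions have remained the main tool for building such examples; see \cite{mz2}.

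Most of what is known in the opposite direction is numerical. In 2008, Migliore, Nagel and Zanello \cite{mnz} bounded $h_2$ from below and proved Stanley's conjecture on its asymptotic minimum for $e=4$. In 2017, Migliore and Zanello \cite{mz} showed that $13$ is the least codimension of a nonunimodal Gorenstein $h$-vector with $e=4$. Extremal properties of the $h$-vectors of full Perazzo algebras were studied in \cite{bgiz}.

As for the dual generator, in characteristic zero an inequality $h_j<h_1$ with $2\le j\le e-2$ forces its Hessian to vanish; see \cite{mw}. However, forms with vanishing Hessian are not classified, and they come in several kinds \cite{grs}. The simplest kind goes back to Perazzo \cite{per}.

\begin{definition}
A \emph{Perazzo form} is a form that can be written, after a linear change of variables, as
\begin{equation}\label{perazzo}
F=\sum_{t=1}^p y_tG_t(x_1,\dots,x_m)+H(x_1,\dots,x_m,z_1,\dots,z_q),
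\end{equation}
with $G_1,\dots,G_p$ linearly independent and $p>m$.
\end{definition}

Some authors reserve this name for the case $q=0$. The known examples raise the following structural problem, which we have not found recorded as a formal conjecture.

\begin{question}\label{question}
Is every failure of unimodality of a Gorenstein $h$-vector caused by a trivial extension? If $h_j<h_1$ for some $2\le j\le e-2$, must the dual generator be a Perazzo form?
\end{question}

\subsection{Segre's bound}

The \emph{regularity index} $\reg(Z)$ of a finite scheme $Z\subset\PP^n$ is the least $d\ge0$ with $h^1(\mathcal I_Z(d))=0$. In 1961, Segre \cite{se} bounded it for general fat points in the plane. In 1993, Catalisano, Trung and Valla \cite{ctv} treated fat points in linearly general position in $\PP^n$, and Nagel and Trok \cite{nt} later removed all assumptions on the position. For a reduced scheme of degree at least two, their theorem reads
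\begin{equation}\label{segre}
\reg(Z)\le\max_L\left\lfloor\frac{\deg(Z\cap L)+\dim L-2}{\dim L}\right\rfloor,
\end{equation}
where $L$ runs over the linear subspaces of positive dimension. Eisenbud and Harris \cite{eh} obtained this inequality for possibly non-reduced schemes in linearly general position. Outside that case, nonunimodality is an obstacle. The spectrum of Stanley's algebra has regularity index $4$, and each of its proper subschemes has smaller regularity index, yet its span contributes only $3$ to the right hand side of \eqref{segre}.

\medskip

In Section \ref{converse} we answer both parts of Question \ref{question} in the affirmative. Theorem \ref{structure} finds an ideal $\omega_B\subset A$ of square zero such that the $h$-vector of $A$ is \eqref{trivial} plus a symmetric unimodal sequence. Theorem \ref{dual generator} shows that a form with $h_j<h_1$ has the shape \eqref{perazzo}, and that its part \eqref{pure} already accounts for the whole difference $h_1-h_j$. The main tool is a Pl\"unnecke-type inequality for graded modules.

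In Section \ref{uniqueness} we prove that a full Perazzo algebra is determined by $e$, $h_1$ and $h_2$, under mild assumptions on the field.

In Section \ref{homogeneous} we prove \eqref{segre} for schemes defined at one point by a homogeneous ideal. We do not settle \eqref{segre} for arbitrary finite schemes.

\section{The converse of Stanley's construction}\label{converse}

Throughout this section $K$ is any field and $A$ is a standard graded Artinian Gorenstein algebra of socle degree $e$.

\begin{theorem}\label{structure}
Fix an integer $i$ with $0\le i<e/2$. There is a homogeneous ideal $J\subset A$, stable under all graded automorphisms, with the following properties, where $B:=A/(0:J)$ and $b_k:=\dim B_k$.
\begin{enumerate}
\item $J^2=0$ and $J\cong\omega_B$.
\item Every homogeneous ideal $\mathfrak b\subseteq B$ satisfies $\dim\mathfrak b_k\le\dim\mathfrak b_{k+1}$ for all $k\le e-i-1$. The inequality is strict if $\mathfrak b_{k+1}\ne0$.
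\item Every homogeneous ideal $\mathfrak q\subseteq A/J$ satisfies $\dim\mathfrak q_k\le\dim\mathfrak q_{k+1}$ for all $k\le i$.
\item $h_k=b_k+b_{e-k}+c_k$ for all $k$, where $c_k=c_{e-k}\ge0$ and $c_0\le c_1\le\dots\le c_{i+1}$.
\end{enumerate}
In particular, for $e\ge2$ and $i=\lfloor e/2\rfloor-1$, the $h$-vector of $A$ is the sum of the $h$-vector of $B\ltimes\omega_B$ and a symmetric unimodal sequence.
\end{theorem}

We allow $J=0$, in which case $B=0$. For $i=\lfloor e/2\rfloor-1$ this can only happen if the $h$-vector of $A$ is unimodal.

\begin{theorem}\label{dual generator}
Let $F$ be the dual generator of $A$, written in $h_1$ variables. Assume that $\delta:=h_1-h_j>0$ for some $j$ with $2\le j\le e-2$. Then $F$ is a Perazzo form. More precisely, it can be written as in \eqref{perazzo} in such a way that, with $F_0=\sum_ty_tG_t$,
$$
p\ge m+\delta\qquad\text{and}\qquad h_1(F_0)-h_j(F_0)\ge\delta.
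$$
\end{theorem}

Both theorems rest on a general statement about modules, Proposition \ref{splitting}. From now on, modules are graded $R$-modules of finite length, submodules and quotients are graded, and homomorphisms have degree zero.

The first lemma adapts Petridis's proof \cite{pe} of Pl\"unnecke's inequality for sumsets. Linear versions of that proof were given by Lecouvey \cite{le} for division rings, and by Beck and Lecouvey \cite{bel} for associative algebras. Here the multipliers act nilpotently, and this does no harm.

\begin{lemma}\label{forward}
Fix an integer $i$ and a real number $\lambda\ge0$. Let $N$ be a module with $N_{k+1}=R_1N_k$ for all $k\ge i$. Assume that
\begin{equation}\label{hyp}
\dim(N_{i+1}/R_1W)\le\lambda\dim(N_i/W)
\end{equation}
for every subspace $W\subseteq N_i$. Then every quotient $N'$ of $N$ satisfies $\dim N'_{k+1}\le\lambda\dim N'_k$ for all $k\ge i$.
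\end{lemma}

\begin{proof}
Let $W'\subseteq N'_i$ have preimage $W\subseteq N_i$. Then $N'_i/W'\cong N_i/W$, and $N'_{i+1}/R_1W'$ is a quotient of $N_{i+1}/R_1W$. So the hypotheses pass to $N'$, and we may assume $N'=N$.

Let $\mu_1,\dots,\mu_s$ be the monomials of degree $k-i$. Then $N_k=\sum_a\mu_aN_i$ and $N_{k+1}=\sum_a\mu_aN_{i+1}$. Set
$$
W_a:=\Big\{v\in N_i:\ \mu_av\in\sum_{b<a}\mu_bN_i\Big\}.
$$
Adding the spaces $\mu_aN_i$ one at a time gives $\dim N_k=\sum_a\dim(N_i/W_a)$. Since $R$ is commutative, $\mu_aR_1W_a\subseteq\sum_{b<a}\mu_bN_{i+1}$. Adding the spaces $\mu_aN_{i+1}$ one at a time therefore gives
$$
\dim N_{k+1}\le\sum_a\dim(N_{i+1}/R_1W_a)\le\lambda\sum_a\dim(N_i/W_a)=\lambda\dim N_k.
$$
\end{proof}

\begin{definition}
Fix an integer $i$. A module $N$ \emph{decreases from $i$} if $N_{k+1}=R_1N_k$ for all $k\ge i$, and every quotient $N'$ satisfies $\dim N'_{k+1}<\dim N'_k$ whenever $k\ge i$ and $N'_k\ne0$. A module $Q$ \emph{increases through $i$} if every submodule $Q'$ satisfies $\dim Q'_k\le\dim Q'_{k+1}$ for all $k\le i$.
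\end{definition}

\begin{lemma}\label{backward}
Let $Q$ be a module in which no non-zero element of degree at most $i$ is killed by $R_1$. Assume that $\dim R_1W\ge\dim W$ for every subspace $W\subseteq Q_i$. Then $Q$ increases through $i$.
\end{lemma}

\begin{proof}
Set $N:=\Hom_K(Q,K)$, so that $N_{-k}=Q_k^*$. The first hypothesis says that $N_{-k}=R_1N_{-k-1}$ for all $k\le i$. Take a subspace $W'\subseteq N_{-i-1}$, and let $P\subseteq Q_{i+1}$ be its orthogonal. The orthogonal of $R_1W'$ is $W:=\{v\in Q_i:R_1v\subseteq P\}$. Hence
$$
\dim(N_{-i}/R_1W')=\dim W\le\dim R_1W\le\dim P=\dim(N_{-i-1}/W').
$$
Thus Lemma \ref{forward} applies to $N$ in degree $-i-1$, with $\lambda=1$. The dual of a submodule of $Q$ is a quotient of $N$, and the claim follows.
\end{proof}

\begin{lemma}\label{vanishing}
If $N$ decreases from $i$ and $Q$ increases through $i$, then every homomorphism $N\to Q$ is zero.
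\end{lemma}

\begin{proof}
The image $P$ is a quotient of $N$ and a submodule of $Q$. If $P_i\ne0$, then $\dim P_{i+1}<\dim P_i\le\dim P_{i+1}$, which is absurd. So $P_i=0$. For $k<i$ we get $\dim P_k\le\dim P_i=0$, and for $k>i$ we get $P_k=R_{k-i}P_i=0$.
\end{proof}

\begin{proposition}\label{splitting}
For every module $M$ and every integer $i$ there is a unique submodule $N\subseteq M$ such that $N$ decreases from $i$ and $M/N$ increases through $i$.
\end{proposition}

\begin{proof}
For a subspace $W\subseteq M_i$ set $f(W):=\dim W-\dim R_1W$. Among the subspaces on which $f$ is maximal, let $V$ be one of least dimension. (This is the usual choice of a maximally destabilising subspace for the Kronecker module $R_1\otimes M_i\to M_{i+1}$, with stability in the sense of \cite{ki}.) Define a submodule $N$ by
$$
N_k:=R_{k-i}V\quad(k\ge i),\qquad N_k:=\{v\in M_k:R_{i-k}v\subseteq V\}\quad(k<i).
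$$

We check that $N$ decreases from $i$. This is clear if $V=0$. Otherwise set $\lambda:=1-1/\dim V<1$. Every proper subspace $W\subsetneq V$ has $f(W)<f(V)$, so
$$
\dim(R_1V/R_1W)\le\dim(V/W)-1\le\lambda\dim(V/W).
$$
Thus \eqref{hyp} holds, and Lemma \ref{forward} gives the claim.

Now set $Q:=M/N$. For $V\subseteq W\subseteq M_i$, the inequality $f(W)\le f(V)$ reads $\dim(R_1W/R_1V)\ge\dim(W/V)$. In particular $R_1$ kills no non-zero element of $Q_i$. By the definition of $N$, it kills no non-zero element of lower degree either. By Lemma \ref{backward}, $Q$ increases through $i$.

If $\widetilde N$ is another submodule with these properties, then the maps $N\to M/\widetilde N$ and $\widetilde N\to M/N$ vanish by Lemma \ref{vanishing}. Hence $N=\widetilde N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $J\subseteq A$ be the ideal given by Proposition \ref{splitting}. By uniqueness it is stable under graded automorphisms, and (3) holds by construction.

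Since $J$ is an ideal, its orthogonal for the pairing $\varphi(aa')$ is $(0:J)$. So the pairing identifies $J$ with $\omega_B$, and $\dim J_k=b_{e-k}$.

Let $\mathfrak b\subseteq B$ be a homogeneous ideal. It is dual to a quotient $J'$ of $J$, with $\dim\mathfrak b_k=\dim J'_{e-k}$. Suppose $k\le e-i-1$, that is, $e-k-1\ge i$. If $J'_{e-k-1}=0$, then $J'_{e-k}=0$. Otherwise $\dim J'_{e-k}<\dim J'_{e-k-1}$. This proves (2).

As $i\le e-i-1$, property (2) shows that $B$ increases through $i$. By Lemma \ref{vanishing}, the composite $J\to A\to B$ is zero. This means that $J\subseteq(0:J)$, which completes the proof of (1).

Finally set $c_k:=\dim((0:J)/J)_k$. The chain $J\subseteq(0:J)\subseteq A$ gives $h_k=b_k+b_{e-k}+c_k$. The symmetry of the $h$-vector gives $c_k=c_{e-k}$. The remaining inequalities in (4) follow from (3), applied to the ideal $(0:J)/J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual generator}]
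By symmetry we may assume $j\le e/2$. Apply Theorem \ref{structure} with $i=j-1$, and set
$$
E:=J_1,\qquad p:=\dim E,\qquad\beta_k:=\dim(A/(0:E))_k,\qquad m:=\beta_1.
$$
We have a chain of ideals
\begin{equation}\label{chain}
EA\subseteq J\subseteq(0:J)\subseteq(0:E).
\end{equation}

\medskip

\quad Step (1): the inequality $p\ge m+\delta$.

Property (3) gives $\dim(A/J)_1\le\dim(A/J)_j$, that is, $h_1-p\le h_j-b_{e-j}$. Property (2) gives $b_{e-j}\ge b_1$, and \eqref{chain} gives $b_1\ge m$. Therefore $p\ge\delta+b_{e-j}\ge\delta+m$.

\medskip

\quad Step (2): the shape of $F$.

Choose a basis $Y_1,\dots,Y_p$ of $E$. Extend it by $Z_1,\dots,Z_q$ to a basis of $(0:E)_1$, and then by $X_1,\dots,X_m$ to a basis of $A_1$. Denote the dual variables by lower case letters. All products $Y_sY_t$ and $Y_sZ_t$ annihilate $F$. So any monomial of $F$ that involves some $y_t$ is the product of $y_t$ and a monomial in $x_1,\dots,x_m$. Thus $F$ has the shape \eqref{perazzo}. The forms $G_t$ are the contractions of $F$ by the $Y_t$, so they are linearly independent.

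\medskip

\quad Step (3): the comparison with $F_0$.

The algebra defined by the annihilator of $G_1,\dots,G_p$ is $A/(0:E)$. By \eqref{trivial}, $h_k(F_0)=\beta_k+\beta_{e-k}$. Since $(0:E)$ is the orthogonal of $EA$, we also have $\dim(EA)_k=\beta_{e-k}$. Hence
$$
h_k-h_k(F_0)=\dim\big((0:E)/EA\big)_k.
$$
Now use \eqref{chain}, property (3) for the ideal $(0:E)/J$, and the equality $J_1=(EA)_1$. We obtain
$$
h_j-h_j(F_0)\ge\dim\big((0:E)/J\big)_j\ge\dim\big((0:E)/J\big)_1=h_1-h_1(F_0).
$$
This is the inequality $h_1(F_0)-h_j(F_0)\ge\delta$.
\end{proof}

\begin{corollary}\label{semistable}
Let $F$ be the dual generator of $A$, written in $n=h_1$ variables. Assume one of the following.
\begin{enumerate}
\item $K$ is algebraically closed and $F$ is semistable for the action of $\mathrm{SL}_n$.
\item The group of graded automorphisms of $A$ acts irreducibly on $A_1$.
\end{enumerate}
Then $h_j\ge h_1$ for $1\le j\le e-1$. In particular, the $h$-vector is unimodal if $e\le5$.
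\end{corollary}

\begin{proof}
Suppose that $h_j<h_1$, and keep the notation of the previous proof. Give the variables $x_t$, $y_t$ and $z_t$ the weights $n+p-m$, $-n+p-m$ and $p-m$ respectively. These weights sum to zero. A monomial of $F_0$ has weight $(e-2)n+e(p-m)>0$, and a monomial of $H$ has weight at least $e(p-m)>0$. So $F$ is unstable, which excludes (1). The subspace $E\subseteq A_1$ is non-zero and invariant, and it is proper because $E^2=0$. This excludes (2).
\end{proof}

We close the section with two examples on the sharpness of Theorem \ref{dual generator}.

\begin{example}
Let $F_0$ be as in \eqref{pure} and set $F:=F_0+z_1^e+\dots+z_q^e$. Then $h_k(F)=h_k(F_0)+q$ for $1\le k\le e-1$. So $h_1(F)-h_j(F)=h_1(F_0)-h_j(F_0)$, whatever the number $q$ of additional variables.
\end{example}

\begin{example}
The summand $H$ in \eqref{perazzo} can be arbitrary. Fix a quartic $H(x,z)$, and let $F_0$ be the dual generator of the full Perazzo algebra of type $m$ and socle degree $4$, with $m$ large. Then $h_1(F_0)-h_2(F_0)=\binom m3$. The number $h_k(F)$ is the rank of a matrix that depends linearly on $F$, so $|h_k(F_0+H)-h_k(F_0)|\le h_k(H)$. Hence $F_0+H$ has $h_2<h_1$ as soon as $\binom m3>h_1(H)+h_2(H)$.
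\end{example}

\section{Uniqueness of full Perazzo algebras}\label{uniqueness}

In this section we use property (2) of Theorem \ref{structure} to recognise a full Perazzo algebra from two entries of its $h$-vector. For $k\ge1$ and real $\tau\ge0$, set
$$
P_k(\tau):=\frac{\tau(\tau+1)\cdots(\tau+k-1)}{k!}.
$$
For a positive integer $m$, this is the number of monomials of degree $k$ in $m$ variables.

\begin{theorem}\label{rigid}
Fix integers $e\ge4$ and $m\ge3$. Assume that $K$ is infinite and that its characteristic does not divide $e$. Let $A$ be a standard graded Artinian Gorenstein algebra of socle degree $e$ with
$$
h_1=P_1(m)+P_{e-1}(m),\qquad h_2=P_2(m)+P_{e-2}(m).
$$
Then $A$ is isomorphic to the full Perazzo algebra of type $m$ and socle degree $e$.
\end{theorem}

We use the growth theorems of Macaulay and Green in the following form.

\begin{lemma}\label{growth}
Let $B$ be a standard graded algebra over an infinite field, let $\ell$ be a general linear form, and fix integers $k\ge1$ and $m\ge3$.
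\begin{enumerate}
\item If $\dim B_k=P_k(\tau)$ with $\tau\ge0$, then $\dim B_{k+1}\le P_{k+1}(\tau)$.
\item If $\dim B_k\le P_k(m)$, then $\dim(B/\ell B)_k\le P_k(m-1)$. If the first inequality is strict, so is the second.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the condensed form of Macaulay's theorem; see \cite{el}. Green's theorem (\cite{gr}, \cite[Section 4.2]{bh}) says that if $\sum_t\binom{a_t}{t}$ is the $k$-th Macaulay representation of $\dim B_k$, then $\dim(B/\ell B)_k\le\sum_t\binom{a_t-1}{t}$. This bound is a non-decreasing function of $\dim B_k$. At $P_k(m)=\binom{m+k-1}{k}$ its value is $P_k(m-1)$. At $P_k(m)-1=\sum_{t=1}^k\binom{m+t-2}{t}$ its value is $P_k(m-1)-1$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
The function
$$
g(\tau):=P_{e-1}(\tau)-P_2(\tau)=P_2(\tau)\Big(\prod_{t=3}^{e-1}\frac{\tau+t-1}{t}-1\Big)
$$
vanishes at $\tau=1$ and is strictly increasing for $\tau\ge1$. From $P_k(m)-P_{k-1}(m)=P_k(m-1)$ we get $h_1-h_2=g(m-1)>0$.

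Apply Theorem \ref{structure} with $i=1$. For a general linear form $\ell$, set
$$
\bar b_k:=\dim(B/\ell B)_k,\qquad\kappa_k:=\dim(0:_B\ell)_k,
$$
so that $b_k-b_{k-1}=\bar b_k-\kappa_{k-1}$. Property (2), applied to the ideal $(0:_B\ell)$, gives $\kappa_1\le\kappa_{e-2}$, with equality only if both numbers vanish. Since $c_1\le c_2$, property (4) gives
\begin{equation}\label{drop}
\begin{aligned}
g(m-1)&\le(b_{e-1}-b_{e-2})-(b_2-b_1)\\
&=\bar b_{e-1}-\bar b_2-(\kappa_{e-2}-\kappa_1)\ \le\ \bar b_{e-1}-\bar b_2.
\end{aligned}
\end{equation}

\medskip

\quad Step (1): the algebra $B$.

By \eqref{drop} we have $\bar b_{e-1}>0$, so $\bar b_2=P_2(\tau)$ for some $\tau\ge1$. Repeated use of Lemma \ref{growth}(1) gives $\bar b_{e-1}-\bar b_2\le g(\tau)$. Hence $\tau\ge m-1$ and $\bar b_2\ge P_2(m-1)$. Then \eqref{drop} gives $\bar b_{e-1}\ge P_{e-1}(m-1)$, and Lemma \ref{growth}(1) gives $\bar b_{e-2}\ge P_{e-2}(m-1)$.

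By the strict part of Lemma \ref{growth}(2), it follows that $b_2\ge P_2(m)$ and $b_{e-2}\ge P_{e-2}(m)$. But $h_2=b_2+b_{e-2}+c_2$. So both inequalities are equalities, and $c_1=c_2=0$.

Now Lemma \ref{growth}(2) gives $\bar b_2\le P_2(m-1)$. Therefore $\tau=m-1$, and equality holds throughout \eqref{drop}. This forces $\kappa_1=0$, whence
$$
b_1=b_2-\bar b_2=m,\qquad b_{e-1}=h_1-b_1=P_{e-1}(m).
$$
Moreover $b_e=\dim J_0=0$. We conclude that $B\cong K[X_1,\dots,X_m]/(X_1,\dots,X_m)^e$.

\medskip

\quad Step (2): a section of $A\to B$.

Lift a basis of $B_1$ to $\xi_1,\dots,\xi_m\in A_1$. The space $J_1$ is dual to $B_{e-1}=K[X_1,\dots,X_m]_{e-1}$. So for each $t$ there is $\eta_t\in J_1$ such that
$$
\varphi\big(u(\xi)\eta_t\big)=-\frac1e\,\varphi\big(u(\xi)\xi_t\big)
$$
for all forms $u$ of degree $e-1$ in $m$ variables. Let $w$ be a form of degree $e$ in $m$ variables. Using $J^2=0$ and Euler's formula, we find
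$$
\varphi\big(w(\xi+\eta)\big)=\varphi\big(w(\xi)\big)+\sum_t\varphi\Big(\frac{\partial w}{\partial X_t}(\xi)\,\eta_t\Big)=0.
$$
Hence $X_t\mapsto\xi_t+\eta_t$ defines an algebra section $B\to A$. Since $J\cong\omega_B$ has square zero, $A\cong B\ltimes\omega_B$.
\end{proof}

\begin{corollary}
Over an infinite field of characteristic different from $2$, Stanley's algebra is, up to isomorphism, the only standard graded Artinian Gorenstein algebra with $h$-vector $(1,13,12,13,1)$.
\end{corollary}

\begin{proof}
This is the case $m=3$, $e=4$ of Theorem \ref{rigid}.
\end{proof}

\section{Segre's bound for homogeneous schemes}\label{homogeneous}

We call a finite scheme $Z\subset\PP^n$ \emph{homogeneous} if it lies in an affine chart $\Spec R$ and is defined there by a homogeneous ideal. Such a scheme is supported at the origin. It need not be smoothable, nor in linearly general position.

\begin{theorem}\label{segre homogeneous}
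Over any field, every homogeneous scheme $Z\subset\PP^n$ of degree at least two satisfies \eqref{segre}.
\end{theorem}

\begin{proof}
Write $Z=\Spec(R/I)$. The forms of degree $d$ on $\PP^n$ restrict onto $\bigoplus_{k\le d}(R/I)_k$. So $e:=\reg(Z)\ge1$ is the largest degree in which $R/I$ is non-zero. A non-zero functional on $(R/I)_e$ defines a Gorenstein quotient $A$ of $R/I$ of socle degree $e$.

It is enough to find a graded quotient $B$ of $A$ such that $r:=\dim B_1\ge1$ and
\begin{equation}\label{heavy}
\dim_KB\ge(e-1)r+2.
\end{equation}
Indeed, $\Spec B$ then lies in $Z\cap L$ for a linear space $L$ of dimension $r$, and $L$ contributes at least $e$ to the right hand side of \eqref{segre}. We distinguish two cases.

\medskip

\quad Case (1): $h_k\ge h_1$ for all $1\le k\le e-1$.

Here $B=A$ satisfies \eqref{heavy}.

\medskip

\quad Case (2): $h_k<h_1$ for some $1\le k\le e-1$.

Choose $j$ such that $h_j$ is the least of $h_1,\dots,h_{e-1}$. By symmetry we may take $2\le j\le e/2$. Let $J$ and $B$ be given by Theorem \ref{structure} with $i=j-1$. Property (2) gives
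$$
b_1\le b_2\le\dots\le b_{e-j}.
$$
For $1\le k\le j$, property (3) and the choice of $j$ give
$$
b_{e-k}=h_k-\dim(A/J)_k\ge h_j-\dim(A/J)_j=b_{e-j},
$$
and this inequality is strict for $k=1$. Thus $b_k\ge b_1$ for all $1\le k\le e-1$, and $b_{e-1}>b_1$. In particular $B_{e-1}\ne0$, so $b_0=1$ and $b_1\ge1$. Summing the $b_k$ gives \eqref{heavy}.
\end{proof}

\begin{example}
The bound is attained for all $n\ge1$ and $e\ge2$. Let $Z$ be defined by the annihilator of $x_1^e+\dots+x_n^e$. Then $\reg(Z)=e$ and $\deg Z=(e-1)n+2$, so $L=\PP^n$ contributes exactly $e$. Let $L$ be a proper subspace of dimension $r\ge1$ through the origin. If an equation of $L$ involves $X_t$, then $X_t^2$ vanishes on $Z\cap L$. At most $r$ variables occur in no equation, and the socle of $\mathcal O_Z$ vanishes on $Z\cap L$. Hence $\deg(Z\cap L)\le(e-1)r+1$, and $L$ contributes less than $e$.
\end{example}

\begin{example}
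Stanley's algebra defines a scheme of degree $40$ in $\PP^{13}$, and it falls under Case (2). Its quotient $K[X_1,X_2,X_3]/(X_1,X_2,X_3)^4$ gives a subscheme of degree $20$ in a $\PP^3$, which satisfies \eqref{heavy}.
\end{example}

\end{document}
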